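\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\bits}{\{0,1\}}
\newcommand{\PAR}{\textsc{Parity}}
\newcommand{\Size}{\mathrm{L}}
\DeclareMathOperator*{\Exp}{\mathbb{E}}
\newcommand{\smallheadline}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title{An Extremal Proof of the Duality Between \\
Depth-Three Formulas and Approximation by Depth-Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Hirahara (2017) proved that the depth-3 formula size of a function on $n$
  variables agrees, within a factor of $1+n\ln 2$, with the inverse of the best
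  one-sided correlation per size that CNF formulas achieve on a hardest
  distribution. We prove this theorem, with the same constant and for every
  circuit class, without linear programming, a covering algorithm, or induction.
  Take the set $A$ of $1$-inputs that maximizes the cost of covering $A$ divided
  by the harmonic number $H_{|A|}$. One line shows that the uniform distribution
  on $A$ is hard.

  A second extremal choice replaces the recursive encoding in Hirahara's lower
  bound for parity, and gives stronger results:
  \begin{enumerate}
    \item A CNF formula with $2^{n-r}$ isolated solutions has at least
      $r2^{n/r-3}$ clauses. This is optimal within a factor of $4$ when $r$
      divides $n$.
    \item The depth-3 formula size of parity is $\Theta(\sqrt n\,2^{2\sqrt n})$,
      which answers a question of Hirahara.
  \end{enumerate}
\end{abstract}

\section{Introduction}

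This paper gives a simpler proof that exact computation in depth 3 and one-sided
approximation in depth 2 have almost the same complexity. We begin with the
statement and with the ways in which it has been proved.

\subsection{Duality Theorem}

A depth-3 formula for $f$ is an OR of CNF formulas, each of which accepts only
$1$-inputs of $f$. Given a distribution on $f^{-1}(1)$, we can rate such a CNF
formula by its acceptance probability divided by its size. Let $D(f)$ be the best
rating under the least favorable distribution. The main theorem of
Hirahara~\cite{Hir17} says that this quantity determines the size of depth-3
formulas.

\begin{theorem*}[Duality \cite{Hir17}]
  For every nonconstant $f\colon\bits^n\to\bits$, the minimum size $\Size_3(f)$ of
  a depth-3 formula for $f$ satisfies
  \[
    D(f)^{-1}\le \Size_3(f)\le (1+n\ln 2)\,D(f)^{-1}.
  \]
\end{theorem*}

The same holds for ORs of circuits from any other class. The left inequality is a
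union bound, analogous to the discriminator lemma~\cite{HMPST93}. The content of
the theorem is the right inequality.

We prove it by naming a hard distribution outright. Let $\ell(A)$ be the cost of
covering a set $A\subseteq f^{-1}(1)$, and choose $A$ to maximize
$\ell(A)/H_{|A|}$. By this choice, deleting a fraction of the points of $A$ lowers
the cost by at least a proportional amount. A formula that accepts those points
must be large enough to pay the difference. That is the whole argument.

\smallheadline{Related Work on Duality}
We know of three earlier routes.
\begin{itemize}
  \item \emph{Linear programming.}
    The proof in \cite{Hir17} forms the fractional set cover program. It quotes the
    integrality gap of Lov\'asz~\cite{Lov75} and Chv\'atal~\cite{Chv79} and the
    strong duality theorem, and then rescales a dual solution to a distribution.
    G\"o\"os, Guan and Mosnoi~\cite{GGM23} also work with a covering program and
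    its dual.
  \item \emph{Random covering.}
    Gurumukhani, Kleber, Paturi, Rosin and Talebanfard~\cite{GKPRT26} cover each
    orbit of the automorphism group of $f$ by randomly permuted copies of one CNF
    formula. This gives a version with unit costs that loses an additional factor,
    the number of orbits.
  \item \emph{Greedy covering.}
    One can bypass the linear program by running the algorithm of
    \cite{Lov75,Chv79} directly: pick the best formula for the uniform distribution
    on the uncovered inputs, remove what it accepts, repeat, and add up the costs.
    Karde\c{s} and Rossman~\cite{KR26} use a truncated form of this iteration.
\end{itemize}
The greedy argument is the simplest of these and the closest to ours. We keep one
inequality from its analysis, $H_m-H_{m-j}\ge j/m$, and apply it once. The sequence
of formulas, the sequence of uncovered sets and the sum over rounds all disappear,
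and no cover of $f^{-1}(1)$ is constructed. The greedy argument is itself short, so
the saving over it is one of structure more than of length.

The function $\ell$ is subadditive, and related facts about subadditive functions
are known in auction theory. Dobzinski~\cite{Dob07} approximates such a function,
within a logarithmic factor, by uniform prices on a subset. Bhawalkar and
Roughgarden~\cite{BR11} obtain the harmonic factor from greedily constructed
prices. Thus we do not claim as new that the hard distribution can be uniform on a
set. Maximizing a quantity divided by a slowly varying function of the size is also
a familiar device, for instance in the extraction of expanders by Koml\'os and
Szemer\'edi~\cite{KS96}. Our contribution is to see that the ratio
$\ell(A)/H_{|A|}$ gives the duality, with its constant, in one step.

\subsection{Depth-3 Formula Lower Bound for Parity}

A principal application in \cite{Hir17} is the bound
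$\Size_3(\PAR_n)\ge 2^{2\sqrt n-5}$. It comes from the satisfiability coding lemma
of Paturi, Pudl\'ak and Zane~\cite{PPZ99}, extended by a recursive prefix-free code
that cuts off long clauses. The bound falls short of the standard construction by a
factor of $\sqrt n$, and \cite{Hir17} asks for one that is tight up to a constant.
Here too an extremal choice can replace the recursion, and it recovers the missing
factor.

\begin{theorem*}[informal]
  $\Size_3(\PAR_n)=\Theta(\sqrt n\,2^{2\sqrt n})$.
\end{theorem*}

We pass to the subcube in which the solutions are most concentrated. There a long
clause is seldom critical, so no clause needs to be cut. This choice of subcube is
the standard way to obtain blockwise density in lifting theorems~\cite{GLMWZ16} and
spread families in the sunflower lemma~\cite{ALWZ21}. Counting how often each
clause is critical is the method of the circuit lower bound in \cite{PPZ99}, which
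Emdin, Kulikov, Mihajlin and Slezkin~\cite{EKMS22} adapted to CNF encodings of
parity. As far as we know, the combination and the resulting tight bounds are new.

\subsection{Preliminaries and Notations}

A \emph{clause} $C$ is an OR of literals on distinct variables, and its
\emph{width} $w(C)$ is the number of these literals. The size $|\phi|$ of a CNF
formula $\phi$ counts its clauses. A depth-3 formula $\phi_1\vee\dots\vee\phi_t$
has size $\sum_i|\phi_i|$. These are the size measures of \cite{Hir17}. We write
$\PAR_n(x)=x_1\oplus\dots\oplus x_n$, and $\log$ is to base $2$. A nonempty finite
set also stands for the uniform distribution on it. The harmonic numbers are
$H_0=0$ and $H_m=1+\frac12+\dots+\frac1m\le 1+\ln m$ for $m\ge1$.

\subsection{Organization}

Section~\ref{sec:duality} contains the complete proof of the duality theorem.
Section~\ref{sec:sat} treats isolated solutions and parity, and
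Section~\ref{sec:conclusions} lists two questions. None of the cited results is
used as a black box.

\section{Proof of Duality}\label{sec:duality}

Fix any class $\mathcal C$ of circuits on $n$ variables, in which each circuit
$\phi$ has a nonnegative integer size $|\phi|$.

\begin{definition}[\cite{Hir17}]
  Let $f\colon\bits^n\to\bits$.
  \begin{itemize}
    \item $\mathcal C_f$ consists of the circuits $\phi\in\mathcal C$ with
      $\phi^{-1}(1)\subseteq f^{-1}(1)$.
    \item $\Size(f)$ is the least total size of a family of circuits in
      $\mathcal C_f$ whose OR is $f$.
    \item For distributions $\mu$ on $f^{-1}(1)$, put%
      \footnote{We read $0/0$ as $0$, and $p/0$ as $\infty$ for $p>0$.}
      \[
        D_\mu(f):=\max_{\phi\in\mathcal C_f}
          \frac{\Pr_{x\sim\mu}[\phi(x)=1]}{|\phi|},
        \qquad D(f):=\min_\mu D_\mu(f).
      \]
  \end{itemize}
\end{definition}

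When $\mathcal C$ is the class of CNF formulas, $\Size(f)=\Size_3(f)$ is finite,
and it is positive exactly when $f$ is nonconstant.

\begin{theorem}[Duality]\label{thm:duality}
  Suppose that $0<\Size(f)<\infty$, and let $N:=|f^{-1}(1)|$. Then
  \[
    D(f)^{-1}\le \Size(f)\le H_N\cdot D(f)^{-1}\le(1+n\ln2)\cdot D(f)^{-1}.
  \]
\end{theorem}

\begin{proof}
  For the first inequality, write $f=\bigvee_i\phi_i$ with
  $\sum_i|\phi_i|=\Size(f)$. Every distribution $\mu$ on $f^{-1}(1)$ satisfies
  $1\le\sum_i\Pr_{x\sim\mu}[\phi_i(x)=1]\le D_\mu(f)\,\Size(f)$.

  For the second, let $\ell(A)$ be the least total size of a family of circuits in
  $\mathcal C_f$ whose OR accepts every point of $A\subseteq f^{-1}(1)$. Choose a
  nonempty $A$ that maximizes $\ell(A)/H_{|A|}$, and call the maximum $\lambda$.
  Then $\ell(B)\le\lambda H_{|B|}$ for every $B\subseteq f^{-1}(1)$, including the
  empty set. In particular, $0<\Size(f)\le\lambda H_N$.

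  Suppose that $\phi\in\mathcal C_f$ accepts exactly $j$ of the $m$ points of $A$,
  and let $B$ consist of the other $m-j$. Adding $\phi$ to a cover of $B$ gives a
  cover of $A$, so
  \[
    |\phi|\;\ge\;\ell(A)-\ell(B)\;\ge\;\lambda\,(H_m-H_{m-j})
    \;\ge\;\lambda\cdot\frac jm\;=\;\lambda\Pr_{x\sim A}[\phi(x)=1].
  \]
  Here $H_m-H_{m-j}$ is a sum of $j$ terms, each at least $1/m$. Hence
  $D(f)\le D_A(f)\le1/\lambda\le H_N/\Size(f)$. The last inequality of the theorem
  holds because $N\le2^n$.
\end{proof}

\section{Satisfiability Coding Lemma on an Extremal Subcube}\label{sec:sat}

From now on, $\mathcal C$ is the class of CNF formulas. A satisfying assignment $x$
of a CNF formula is an \emph{isolated solution} if flipping any one bit of $x$
falsifies the formula. For such an $x$ and each variable $i$, some clause has its
literal on variable $i$ as its only true literal under $x$. We fix one such
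\emph{critical clause} and denote it by $C_{x,i}$.

We need the coding lemma in an averaged form. Both the lemma and the argument are
due to \cite{PPZ99}; we include the proof for completeness.

\begin{lemma}[Satisfiability Coding Lemma \cite{PPZ99}]\label{lemma:sat}
  Let $S$ be a nonempty set of isolated solutions of a CNF formula on $d$
  variables. Then
  \[
    \log|S|\le d-\Exp_{x\sim S}\sum_{i=1}^d\frac1{w(C_{x,i})}.
  \]
\end{lemma}

\begin{proof}
  Assign the variables one at a time in a uniformly random order $\pi$. Call the
  current variable \emph{forced} if it occurs in a clause whose other literals have
  all been made false. In that case, set it to satisfy the first such clause;
  otherwise, toss a fair coin.

  As long as the assignment agrees with a solution $x$, forced values also agree
  with $x$. Given $\pi$, the outcome is therefore $x$ with probability
  $2^{F(x,\pi)-d}$, where $F(x,\pi)$ counts the variables forced on the way to $x$.
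  Variable $i$ is forced whenever it comes last among the variables of $C_{x,i}$,
  so $\Exp_\pi F(x,\pi)\ge\sum_i1/w(C_{x,i})$. By Jensen's inequality,
  \[
    1\ge\sum_{x\in S}\Exp_\pi 2^{F(x,\pi)-d}
     \ge|S|\cdot2^{\Exp_{x\sim S,\pi}F(x,\pi)-d}.
  \]
  Taking logarithms gives the claim.
\end{proof}

The next theorem bounds the number of isolated solutions in terms of the number of
clauses, with no assumption on their widths.

\begin{theorem}\label{thm:isolated}
  Let $1\le r\le n$ be real. If a CNF formula $\phi$ on $n$ variables has at least
  $2^{n-r}$ isolated solutions, then $|\phi|\ge r\,2^{n/r-3}$.
\end{theorem}

\begin{proof}
  The $n$ critical clauses of one isolated solution are distinct, so
  $|\phi|\ge n\ge r$. This settles the case $n/r\le3$. Otherwise, put
  $k:=n/r-1>2$ and $\alpha:=1-1/k>1/2$.

  Let $T$ be the set of isolated solutions. Choose a subcube $Q\subseteq\bits^n$
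  that maximizes $|T\cap Q|/2^{\alpha\dim Q}$, and write $S:=T\cap Q$ and
  $d:=\dim Q$. Comparing $Q$ with the whole cube, and with any subcube
  $Q'\subseteq Q$ that fixes $w$ further variables, we get
  \begin{align}
    \log|S|-\alpha d&\;\ge\;n-r-\alpha n\;=\;r/k,\label{eq:large}\\
    \Pr_{x\sim S}[x\in Q']&\;\le\;2^{-\alpha w}.\label{eq:spread}
  \end{align}
  Restrict $\phi$ to $Q$ by deleting the satisfied clauses and the false literals.
  The result is a CNF formula $\psi$ on $d$ variables with $|\psi|\le|\phi|$, and
  the points of $S$ are isolated solutions of $\psi$. Apply Lemma~\ref{lemma:sat}
  to $\psi$, substitute into \eqref{eq:large}, and multiply by $k$. This gives
  \begin{equation}\label{eq:excess}
    r\le\Exp_{x\sim S}\sum_{i=1}^d\Bigl(1-\frac k{w(C_{x,i})}\Bigr),
  \end{equation}
  where the critical clauses are those of $\psi$.

  Now group the terms of \eqref{eq:excess} by clause. A clause of width at most $k$
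  contributes at most $0$. Consider a clause $C$ of width $w=k+t$ with $t>0$. It
  can be critical only for one of its own $w$ variables. For each such variable
  $i$, the event $C_{x,i}=C$ determines the values of all $w$ variables. By
  \eqref{eq:spread}, the contribution of $C$ is at most
  \[
    w\cdot2^{-\alpha w}\Bigl(1-\frac kw\Bigr)
    =2^{1-k}\cdot t\,2^{-\alpha t}\le2^{2-k},
  \]
  where we used $\alpha k=k-1$ and $t/2\le2^{t/2}\le2^{\alpha t}$. Thus
  $r\le|\phi|\,2^{2-k}=|\phi|\,2^{3-n/r}$.
\end{proof}

\begin{remark}
  If $r$ is an integer dividing $n$, fixing the parities of $r$ equal blocks takes
  $r2^{n/r-1}$ clauses and leaves $2^{n-r}$ isolated solutions. So the bound is
  tight within a factor of $4$.

  It also implies the bound of \cite{Hir17}, that $|\phi|\le2^s$ allows at most
  $2^{n-n/(s+2)+1}$ isolated solutions. Suppose that there are exactly
  $2^{n-r}\ge1$ of them. No two are adjacent, so $r\ge1$, and hence
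  $r(1-\log r)\le2\le s+2$. Theorem~\ref{thm:isolated} then gives
  $n\le r(s+3-\log r)\le(r+1)(s+2)$, as required.
\end{remark}

A \emph{CNF encoding} of $f$ is a CNF formula $\phi(x,y)$ with
$f(x)=\bigvee_y\phi(x,y)$. For encodings of $\PAR_n$ with $s$ auxiliary variables
$y$, the paper \cite{EKMS22} gives an upper bound of $4(s+1)2^{n/(s+1)}$ clauses
and a lower bound that is smaller by a factor of order $n$.
Theorem~\ref{thm:isolated} closes this gap.

\begin{corollary}
  Every CNF encoding of $\PAR_n$ with $s<n$ auxiliary variables has at least
  $(s+1)\,2^{n/(s+1)-3}$ clauses.
\end{corollary}

\begin{proof}
  Some value of $y$ leaves a CNF formula in $x$ with at least $2^{n-1-s}$
  solutions. They all have odd parity, so they are isolated. Take $r=s+1$.
\end{proof}

We turn to depth-3 formulas for parity.

\begin{theorem}\label{thm:parity}
  For every $n\ge1$,
  \[
    \sqrt n\;2^{2\sqrt n-5}\le\Size_3(\PAR_n)\le\lceil\sqrt n\,\rceil\;2^{2\sqrt n}.
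  \]
\end{theorem}

\begin{proof}
  Let $\mu$ be uniform on $\PAR_n^{-1}(1)$, and let $\phi$ be a satisfiable CNF
  formula that accepts only inputs of odd parity. It has $2^{n-r}$ solutions for
  some real $1\le r\le n$, and all of them are isolated. By
  Theorem~\ref{thm:isolated},
  \[
    \frac{|\phi|}{\Pr_{x\sim\mu}[\phi(x)=1]}=2^{r-1}|\phi|\ge r\,2^{r+n/r-4}.
  \]
  With $u:=\sqrt n/r$, we have
  \[
    r+n/r-2\sqrt n=r(u-1)^2\ge(u-1)^2\ge\log(u/2).
  \]
  The last step is trivial for $u\le2$. For $u\ge2$, it follows from
  $(u-1)^2\ge u/2\ge\log(u/2)$. Therefore
  $r\,2^{r+n/r-4}\ge ru\,2^{2\sqrt n-5}=\sqrt n\,2^{2\sqrt n-5}$. So
  $D_\mu(\PAR_n)^{-1}\ge\sqrt n\,2^{2\sqrt n-5}$, and the first inequality of
  Theorem~\ref{thm:duality} gives the lower bound.

  The upper bound is the standard construction. Let $b:=\lceil\sqrt n\,\rceil$, and
  split the variables into $b$ nonempty blocks of size at most $b$. There are
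  $2^{b-1}$ patterns of block parities with odd sum, and each is recognized by a
  CNF formula with at most $b\,2^{b-1}$ clauses. The OR of these formulas computes
  $\PAR_n$ and has size at most $b\,2^{2b-2}\le b\,2^{2\sqrt n}$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusions}

In both proofs, we replaced an iterative procedure by an object that maximizes a
ratio: a set of inputs for the duality, and a subcube for parity.

The proof of Theorem~\ref{thm:parity} shows that
$\Size_3(\PAR_n)\cdot D(\PAR_n)\le64$, so for parity the duality loses only a
constant. How large can $\Size_3(f)\cdot D(f)$ be for other functions, and can it
reach $\Omega(n)$? When $r$ divides $n$, can the bound of
Theorem~\ref{thm:isolated} be raised to $r2^{n/r-1}$, so that the block
construction is exactly optimal?

\begin{thebibliography}{GLMWZ16}

\bibitem[ALWZ21]{ALWZ21}
R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang.
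Improved bounds for the sunflower lemma.
\emph{Annals of Mathematics}, 194(3), 2021.

\bibitem[BR11]{BR11}
K.~Bhawalkar and T.~Roughgarden.
Welfare guarantees for combinatorial auctions with item bidding.
In \emph{SODA}, 2011.

\bibitem[Chv79]{Chv79}
V.~Chv\'atal.
A greedy heuristic for the set-covering problem.
\emph{Mathematics of Operations Research}, 4(3):233--235, 1979.

\bibitem[Dob07]{Dob07}
S.~Dobzinski.
Two randomized mechanisms for combinatorial auctions.
In \emph{APPROX-RANDOM}, 2007.

\bibitem[EKMS22]{EKMS22}
G.~Emdin, A.~S. Kulikov, I.~Mihajlin, and N.~Slezkin.
CNF encodings of parity.
arXiv:2203.01082, 2022.

\bibitem[GGM23]{GGM23}
M.~G\"o\"os, Z.~Guan, and T.~Mosnoi.
Depth-3 circuits for inner product.
In \emph{MFCS}, LIPIcs 272, 51:1--51:12, 2023.

\bibitem[GKPRT26]{GKPRT26}
M.~Gurumukhani, D.~Kleber, R.~Paturi, C.~Rosin, and N.~Talebanfard.
Optimal depth-three circuits for inner product.
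In \emph{CCC}, 2026. arXiv:2601.04446.

\bibitem[GLMWZ16]{GLMWZ16}
M.~G\"o\"os, S.~Lovett, R.~Meka, T.~Watson, and D.~Zuckerman.
Rectangles are nonnegative juntas.
\emph{SIAM Journal on Computing}, 45(5), 2016.

\bibitem[Hir17]{Hir17}
S.~Hirahara.
A duality between depth-three formulas and approximation by depth-two.
arXiv:1705.03588, 2017.

\bibitem[HMPST93]{HMPST93}
A.~Hajnal, W.~Maass, P.~Pudl\'ak, M.~Szegedy, and G.~Tur\'an.
Threshold circuits of bounded depth.
\emph{Journal of Computer and System Sciences}, 46(2):129--154, 1993.

\bibitem[KR26]{KR26}
G.~Karde\c{s} and B.~Rossman.
On top-down and local lower bounds for $\mathrm{AC}^0$ circuits.
arXiv:2609.01759, 2026.

\bibitem[KS96]{KS96}
J.~Koml\'os and E.~Szemer\'edi.
Topological cliques in graphs II.
\emph{Combinatorics, Probability and Computing}, 5(1):79--90, 1996.

\bibitem[Lov75]{Lov75}
L.~Lov\'asz.
On the ratio of optimal integral and fractional covers.
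\emph{Discrete Mathematics}, 13(4):383--390, 1975.

\bibitem[PPZ99]{PPZ99}
R.~Paturi, P.~Pudl\'ak, and F.~Zane.
Satisfiability coding lemma.
\emph{Chicago Journal of Theoretical Computer Science}, 1999.

\end{thebibliography}

\end{document}
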